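\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ang}[1]{\langle #1\rangle}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{mainlemma}[subsection]{Main lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}

\title[Sharp weighted bounds without doubling]{Sharp weighted bounds for fractional integral operators without the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kairema extended the sharp $A_{p,q}$ estimate of Lacey, Moen, P\'erez and Torres to the operator with kernel $\mu(B(x,\rho(x,y)))^{\gamma-1}$ on a space of homogeneous type. We remove the doubling condition. In $\R^n$, with cubes in the role of balls, the same estimate holds for every locally finite measure, with a constant independent of the measure. In an arbitrary metric measure space it holds once the ball in the kernel is dilated by a factor $\kappa>2$, and $\kappa>1$ suffices if the space is geometrically doubling. Both ranges are optimal. In particular, for undilated Euclidean balls and general measures, any admissible power of the weight constant must grow at least linearly with the dimension.
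\end{abstract}

\maketitle

\section{Introduction}

Let $I_\alpha$ be the Riesz potential of order $0<\alpha<n$ on $\R^n$, put $\gamma=\alpha/n$, and let $1<p<q<\infty$ satisfy $1/p-1/q=\gamma$. B.~Muckenhoupt and R.~L.~Wheeden \cite{MW} proved that $I_\alpha$ maps $L^p(w^p)$ to $L^q(w^q)$ exactly when
\[
[w]_{A_{p,q}}:=\sup_Q\Big(\frac1{|Q|}\int_Qw^q\Big)\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{q/p'}<\infty .
\]
The optimal quantitative form of this theorem,
\begin{equation}\label{eq:LMPT}
\|I_\alpha\|_{L^p(w^p)\to L^q(w^q)}\lesssim[w]_{A_{p,q}}^{(1-\gamma)\max\{1,p'/q\}},
\end{equation}
is due to Lacey, Moen, P\'erez and Torres \cite{LMPT}. A.~Kairema \cite{K} proved \eqref{eq:LMPT} for the operator
\[
T_\gamma f(x)=\int_X\frac{f(y)\,d\mu(y)}{\mu(B(x,\rho(x,y)))^{1-\gamma}}
\]
on a space of homogeneous type $(X,\rho,\mu)$, with an implicit constant that depends on the doubling constant of $\mu$. She also showed that the power is sharp whenever $X$ is infinite.

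Later refinements include the mixed $A_{p,q}$--$A_\infty$ bounds of \cite{CM,FH} and the estimates for fractional sparse forms on spaces of homogeneous type in \cite{Z}. Very recently, Yang, Yuan and Zhang \cite{YYZ} obtained \eqref{eq:LMPT} for matrix weights. In these works the underlying measure is doubling. Here we determine what remains of Kairema's theorem when $\mu$ is arbitrary.

\subsection{Fractional integral operators and non-doubling measures}
Much of the non-doubling theory concerns the kernel $\rho(x,y)^{\alpha-n}$ under the growth condition $\mu(B(x,r))\le Cr^n$; see \cite{GG} for unweighted and \cite{GM} for two-weight estimates. The definition of $T_\gamma$ needs no growth condition. On general metric measure spaces, Sihwaningrum and Sawano \cite{SS} replaced its kernel by $\mu(B(x,2\rho(x,y)))^{\gamma-1}$ and proved unweighted bounds. The factor $2$ is the critical one for the modified centred maximal operator \cite{S}.

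As for weights, Orobitg and P\'erez \cite{OP} developed an $A_p$ theory over cubes for non-doubling measures on $\R^n$ by means of reverse H\"older inequalities. Weight classes with a dilated ball in the denominator were introduced by Komori \cite{Ko}. Sharp bounds for sparse operators on filtered and non-homogeneous dyadic spaces are proved in \cite{GL}. It is known from the John--Nirenberg inequality that cubes and balls can behave differently for non-doubling measures \cite{MMNO}.

We know of no earlier version of \eqref{eq:LMPT} for $T_\gamma$ and general measures. The proof in \cite{K} uses Buckley's theorem for the uncentred maximal operator, and a two-weight testing theorem for kernels that are essentially monotone in each variable. Without doubling, that maximal operator may be unbounded, and the kernel of $T_\gamma$ may be neither essentially monotone nor essentially symmetric. We estimate the bilinear form directly instead.

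\bigskip\noindent
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:nec} explains the choice of weight classes. Section~\ref{sec:first} reduces the upper bounds to three integrals. We estimate these for dilated balls in Section~\ref{sec:dilated} and for undilated cubes in Section~\ref{sec:cubes}. The counterexamples are in Section~\ref{sec:sharp}.

\section{Preliminaries}

\subsection{Set-up}
Let $(X,\mu)$ be a measure space with $\mu\ne0$, and let $\rho$ be a quasi-metric on $X$ with constant $A_0\ge1$, so that $\rho(x,y)\le A_0(\rho(x,z)+\rho(z,y))$. From now on balls are closed:
\[
B(x,r)=\{y\colon\rho(x,y)\le r\},\qquad \tau B(x,r)=B(x,\tau r),\qquad r\ge0 .
\]
We assume only that $\rho$ is measurable on $X\times X$ and that balls have finite measure. Measurability is automatic for a Borel measure on a separable metric space. In a space of homogeneous type it is achieved by passing to an equivalent continuous quasi-metric \cite{MS}.

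The space is \emph{geometrically doubling} if every ball is covered by a bounded number of balls of half its radius. This condition does not involve $\mu$. A \emph{cube} in $\R^n$ is a ball $Q(x,r)$ of the metric $|x-y|_\infty$, and a \emph{chain} is a family of sets totally ordered by inclusion. We shall often use the following fact: if all members of a family of concentric balls, or of a chain of cubes, have measure at most $t$, then so does their union.

For $t>0$ and $b\in\Z$ we write
\[
\lg t=\lfloor\log_2t\rfloor,\qquad b_\pm=\max\{\pm b,0\},\qquad\ang b=\min\{1,2^b\}.
\]

\subsection{Weight classes}
A \emph{weight} is a measurable function $w\colon X\to(0,\infty)$. For $\tau\ge1$, the class $A^\tau_{p,q}$ consists of the weights with
\[
[w]_{A^\tau_{p,q}}:=\sup_B\Big(\frac1{\mu(\tau B)}\int_Bw^q\,d\mu\Big)\Big(\frac1{\mu(\tau B)}\int_Bw^{-p'}\,d\mu\Big)^{q/p'}<\infty,
\]
where $B$ runs over the balls of positive measure. For $\tau=1$ this is the usual class $A_{p,q}$. The classes increase with $\tau$.

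\section{Fractional integral operators and the main results}\label{sec:main}

Throughout, $1<p<q<\infty$ and
\[
\gamma=\frac1p-\frac1q,\qquad\theta=1-\gamma=\frac1q+\frac1{p'},\qquad s=\max\Big\{\frac q{p'},\frac{p'}q\Big\}.
\]
For $\kappa\ge1$ we define
\[
T_{\gamma,\kappa}f(x)=\int_XK(x,y)f(y)\,d\mu(y),\qquad K(x,y)=\mu\big(B(x,\kappa\rho(x,y))\big)^{-\theta}.
\]
In particular $K(x,x)=\mu(\{x\})^{\gamma-1}$, as in \cite{K}. For each $x$, the points $y$ with $\mu(B(x,\rho(x,y)))=0$ form a null set, and we discard such pairs. If $\mu$ is doubling, then $K$ is comparable to Kairema's kernel for every $\kappa$.

\begin{theorem}\label{thm:general}
Let $\kappa_0=2A_0$, or let $\kappa_0=A_0$ if $X$ is geometrically doubling. For every $\kappa>\kappa_0$ and every $w\in A_{p,q}$,
\begin{equation}\label{eq:main}
\|T_{\gamma,\kappa}\|_{L^p(w^p)\to L^q(w^q)}\le C[w]_{A_{p,q}}^{(1-\gamma)\max\{1,p'/q\}}.
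\end{equation}
More generally, if $\tau\ge1$ and $\kappa>\kappa_0\tau^{\lfloor s\rfloor+2}$, then \eqref{eq:main} holds with $A^\tau_{p,q}$ in place of $A_{p,q}$. The constant $C$ depends only on $p,q,\kappa,\tau,A_0$ and, when $\kappa_0=A_0$, on the geometric doubling constant.
\end{theorem}

For cubes, no dilation is needed.

\begin{theorem}\label{thm:cubes}
Let $\mu$ be any locally finite Borel measure on $\R^n$, and let $\rho(x,y)=|x-y|_\infty$. Then \eqref{eq:main} holds with $\kappa=1$ and $C=C(p,q,n)$.
\end{theorem}

The power in \eqref{eq:main} cannot be lowered, even for Lebesgue measure \cite{LMPT,K}. The next result shows that, for metric spaces, the ranges $\kappa>2$ and $\kappa>1$ in Theorem~\ref{thm:general} are also optimal, for all $p$ and $q$.

\begin{theorem}\label{thm:sharp}
(i) There are a countable metric measure space and a weight $w\in A_{p,q}$ on it such that $T_{\gamma,2}$ is unbounded from $L^p(w^p)$ to $L^q(w^q)$.

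(ii) Let $\rho$ be the Euclidean metric on $\R^n$. For every large integer $D$ there are a finitely supported measure and a weight such that
\[
[w]_{A_{p,q}}\lesssim D^{q/p'},\qquad\|T_{\gamma,1}\|_{L^p(w^p)\to L^q(w^q)}\gtrsim D^{1/p'+n/q},
\]
with constants depending only on $p,q,n$. Hence a bound $C(p,q,n)[w]_{A_{p,q}}^\beta$ valid for all measures requires $\beta\ge1/q+np'/q^2$. This exceeds the power in \eqref{eq:main} when $n>\max\{1,(q/p')^2\}$.
\end{theorem}

\begin{remarks}
\textit{1.} Theorem~\ref{thm:general} contains the estimate of \cite{K}. In Theorem~\ref{thm:cubes} the measure may have atoms and may charge the faces of cubes.

\textit{2.} For undilated Euclidean balls and $n\ge2$ we prove only the lower bound in (ii). We do not decide whether some larger power of $[w]_{A_{p,q}}$ gives an upper bound. Nor do we claim that the relation between $\kappa$ and $\tau$ is optimal for $\tau>1$.
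\end{remarks}

\section{A preliminary result}\label{sec:nec}

The classes $A^\tau_{p,q}$ appear in Theorem~\ref{thm:general} because they give the necessary condition.

\begin{proposition}\label{prop:nec}
If $\tau=A_0(1+2A_0\kappa)$, then $[w]_{A^\tau_{p,q}}^{1/q}\le\|T_{\gamma,\kappa}\|_{L^p(w^p)\to L^q(w^q)}$.
\end{proposition}

\begin{proof}
If $x,y\in B$, then $B(x,\kappa\rho(x,y))\subseteq\tau B$, so that $K(x,y)\ge\mu(\tau B)^{-\theta}$. Testing on $\chi_Ew^{-p'}$, where $E=B\cap\{w>t\}$, gives
\[
\mu(\tau B)^{-\theta}\Big(\int_Bw^q\,d\mu\Big)^{1/q}\Big(\int_Ew^{-p'}\,d\mu\Big)^{1/p'}\le\|T_{\gamma,\kappa}\|.
\]
Now let $t\to0$.
\end{proof}

Together with Theorem~\ref{thm:general}, this yields a Muckenhoupt--Wheeden theorem in every quasi-metric measure space: $T_{\gamma,\kappa}\colon L^p(w^p)\to L^q(w^q)$ is bounded for some $\kappa$ if and only if $w\in A^\tau_{p,q}$ for some $\tau$.

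\section{First steps of the proof: reduction to three integrals}\label{sec:first}

Put $du=w^q\,d\mu$ and $d\sigma=w^{-p'}d\mu$. These measures are finite on balls if $w\in A^\tau_{p,q}$. For a bounded set $P$ of positive measure, let
\[
H(P)=u(P)^{1/q}\sigma(P)^{1/p'},\qquad a(P)=H(P)\mu(P)^{-\theta}.
\]
H\"older's inequality gives $a(P)\ge1$, with equality if $P$ is a point. With $a=[w]_{A^\tau_{p,q}}^{1/q}$, the hypothesis on the weight reads
\begin{equation}\label{eq:hyp}
H(B)\le a\,\mu(\tau B)^\theta\quad\text{for all balls }B .
\end{equation}
For $S\subseteq X\times X$, write $S_x=\{y\colon(x,y)\in S\}$, $S^y=\{x\colon(x,y)\in S\}$ and
\[
\Lambda(S)=\iint_SK(x,y)f(y)g(x)\,d\sigma(y)\,du(x).
\]
Since $(1+s)/q=\theta\max\{1,p'/q\}$, duality reduces Theorems~\ref{thm:general} and~\ref{thm:cubes} to the estimate
\begin{equation}\label{eq:goal}
\Lambda(X\times X)\lesssim a^{1+s}
\end{equation}
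for non-negative $f$ and $g$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(u)}=1$.

\subsection{Step functions}
We decompose $f$ according to the measure of its level sets, as in \cite[Lemma 5.1]{KT}. Let $F_k$ be the set of points $y$ with $f(y)>0$ and $2^{k-1}<\sigma(\{f\ge f(y)\})\le2^k$. These sets partition $\{f>0\}$ up to a null set, and $\sigma(F_k)\le2^k$. On $F_k$ we have $f\le f^*(2^{k-1})$, where $f^*$ is the decreasing rearrangement with respect to $\sigma$. Also $\sum_k2^kf^*(2^{k-1})^p\le4$. The same applies to $g$. At the cost of a constant factor we may therefore assume that
\begin{equation}\label{eq:step}
\begin{aligned}
f&=\sum_{k\in\Z}f_k\chi_{F_k},&\sigma(F_k)&\le2^k,&\sum_k2^kf_k^p&\le1,\\
g&=\sum_{i\in\Z}g_i\chi_{G_i},&u(G_i)&\le2^i,&\sum_i2^ig_i^{q'}&\le1,
\end{aligned}
\end{equation}
with disjoint sets $F_k$ and disjoint sets $G_i$. We consider only pairs with $g(x)f(y)>0$. The letters $i=i(x)$ and $k=k(y)$ denote the indices for which $x\in G_i$ and $y\in F_k$.

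The next lemma uses H\"older's inequality with three factors, as in the usual proof of Young's convolution inequality. The third factor is present because $p<q$.

\begin{mainlemma}\label{lem:main}
Let $\varepsilon,\delta$ be non-negative measurable functions on a set $S$ of pairs. Suppose that $K\le A2^{-i/q-k/p'}$ and $\varepsilon^{1/p'}\delta^{1/q}\ge1/L$ on $S$. Then
\[
\Lambda(S)\le AL\,M_1^{1/p'}M_2^{1/q}M_3^\gamma,
\]
where
\[
M_1=\sup_x\int_{S_x}\varepsilon\,2^{-k}d\sigma,\qquad
M_2=\sup_y\int_{S^y}\delta\,2^{-i}du,\qquad
M_3=\iint_Sf^pg^{q'}d\sigma\,du .
\]
Moreover,
\begin{equation}\label{eq:M3}
M_3\le\min\Big\{\sup_{x,k}2^{-k}\sigma(S_x\cap F_k),\ \sup_{y,i}2^{-i}u(S^y\cap G_i)\Big\}.
\end{equation}
\end{mainlemma}

\begin{proof}
Since $1/p'+\gamma=1/q'$ and $1/q+\gamma=1/p$, we have on $S$
\[
Kfg\le AL\,\big(\varepsilon2^{-k}g^{q'}\big)^{1/p'}\big(\delta2^{-i}f^p\big)^{1/q}\big(f^pg^{q'}\big)^\gamma .
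\]
The three exponents add up to one, so H\"older's inequality gives the first claim. For the second, integrate in one variable at a time and use \eqref{eq:step}.
\end{proof}

\subsection{Medians}
The functions $\varepsilon$ and $\delta$ will be built from medians of the weight. For a bounded set $P$ of positive measure, let $w_P$ be the least number with $\mu(P\cap\{w\le w_P\})\ge\mu(P)/2$. Then also $\mu(P\cap\{w\ge w_P\})\ge\mu(P)/2$. Hence the numbers
\[
\varepsilon(P)=\frac{w_P^q\,\mu(P)}{2u(P)},\qquad\delta(P)=\frac{w_P^{-p'}\mu(P)}{2\sigma(P)}
\]
lie in $(0,1]$. They satisfy
\begin{equation}\label{eq:epsdelta}
\varepsilon(P)^{1/q}\delta(P)^{1/p'}=\frac{2^{-\theta}}{a(P)},\qquad
\varepsilon(P)^{1/p'}\delta(P)^{1/q}\gtrsim a(P)^{-s}.
\end{equation}
The second relation follows from the first because $1/p'\le s/q$ and $1/q\le s/p'$. This is the source of the power in \eqref{eq:main}. If $P$ is a ball whose centre and radius depend measurably on $(x,y)$, all these quantities are measurable in $(x,y)$, by Fubini's theorem.

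\begin{lemma}\label{lem:packing}
Let $P_j$, $j\in J\subseteq\Z$, be bounded sets with $\mu(P_j)^\theta\approx A2^{\beta j}$, where $A>0$ and $\beta\in\{1/q,1/p'\}$. Then, uniformly in $A$ and $J$,
\[
\sum_j\varepsilon(P_j)u(P_j)\lesssim u\Big(\bigcup_jP_j\Big),\qquad
\sum_j\delta(P_j)\sigma(P_j)\lesssim\sigma\Big(\bigcup_jP_j\Big).
\]
\end{lemma}

\begin{proof}
After splitting $J$ into boundedly many residue classes, we may assume that $\sum_{j'<j}\mu(P_{j'})\le\mu(P_j)/4$. The sets $Z_j=P_j\setminus\bigcup_{j'<j}P_{j'}$ are disjoint. Each of $\{w\ge w_{P_j}\}$ and $\{w\le w_{P_j}\}$ meets $Z_j$ in measure at least $\mu(P_j)/4$. Thus $2u(Z_j)\ge\varepsilon(P_j)u(P_j)$ and $2\sigma(Z_j)\ge\delta(P_j)\sigma(P_j)$.
\end{proof}

\section{Proof of the general result via concentric balls}\label{sec:dilated}

For fixed $x$, the balls in the kernel are concentric. For fixed $y$ we use the following substitute. It is the only place where the threshold $\kappa_0$ enters.

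\begin{lemma}\label{lem:cover}
Let $\kappa_0<\lambda\le\kappa$ and $y\in X$, and write $B_x=B(x,\lambda\rho(x,y))$. For every non-empty bounded set $W$ there are a point $x_0\in W$ and boundedly many measurable sets $E_0,E_1,\dots$ covering $W$ such that
\begin{enumerate}
\item[(i)] $B(x,\kappa\rho(x,y))\subseteq B_{x_0}$ for all $x\in E_0$;
\item[(ii)] $E_j\subseteq B_x$ for all $j\ge1$ and $x\in E_j$.
\end{enumerate}
In particular, $W$ is covered by boundedly many balls $B_x$ with $x\in W$.
\end{lemma}

\begin{proof}
Put $\eta=\lambda/A_0-1>0$, so that $B(y,\eta\rho(x,y))\subseteq B_x$. Let $R=\sup_{x\in W}\rho(x,y)$ and choose $x_0\in W$ with $\rho(x_0,y)\ge R/2$. Let $t=\eta/(2A_0(1+\kappa))$ and $E_0=B(y,tR)$. For $x\in E_0$ we have $B(x,\kappa\rho(x,y))\subseteq B(y,\eta R/2)$, which gives (i).

It remains to cover the annulus $\{x\colon tR<\rho(x,y)\le R\}$. If $\lambda>2A_0$, then $\eta>1$, and we use boundedly many annuli $\{r<\rho(\cdot,y)\le\eta r\}$. These satisfy (ii). If $X$ is geometrically doubling, we cover the annulus by its intersections with boundedly many balls of radius $tR/2$. These sets have diameter at most $A_0tR\le\lambda tR$, so they also satisfy (ii).
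\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N=\lfloor s\rfloor+1$ and $\lambda=\kappa\tau^{-N-1}>\kappa_0$. For a pair $(x,y)$ put
\[
P_l=B(x,\tau^l\lambda\rho(x,y))\quad(0\le l\le N+1),\qquad\Delta=H(P_N)/H(P_0).
\]
There is an $l\in\{1,\dots,N\}$ with $H(P_l)\le\Delta^{1/N}H(P_{l-1})$. Take the least one and set $P=P(x,y)=P_l$. By \eqref{eq:hyp},
\begin{equation}\label{eq:KP}
K(x,y)\le\frac a{\Delta H(P_0)},\qquad a(P)\le a\Delta^{1/N}.
\end{equation}
(When $\tau=1$, all these balls coincide and $\Delta=1$.)

We partition the pairs according to the integers
\begin{align*}
b&=\lg u(P_0)-i,&c&=\lg\sigma(P_0)-k,&d&=\lg\Delta,\\
b'&=\lg u(P)-i,&c'&=\lg\sigma(P)-k,&h&=\lg a(P).
\end{align*}
Here $d,h\ge0$ and $2^h\lesssim a2^{d/N}$, while $b'-b$ and $c'-c$ are non-negative and $\lesssim1+d$. Let $S$ be one class of the partition. On $S$,
\begin{equation}\label{eq:muP}
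\mu(P)^\theta\approx2^{(i+b')/q+(k+c')/p'-h}.
\end{equation}
We apply Main lemma~\ref{lem:main} with $\varepsilon=\varepsilon(P)$ and $\delta=\delta(P)$. By \eqref{eq:KP} and \eqref{eq:epsdelta}, we may take $A=a2^{-d-b/q-c/p'}$ and $L\approx2^{hs}$.

\textit{Step 1: $x$ is fixed.} The set $S_x\cap F_k$ is covered by concentric balls $P_0$ with $\sigma(P_0)<2^{k+c+1}$. Hence
\begin{equation}\label{eq:row}
\sigma(S_x\cap F_k)\lesssim2^k\ang c .
\end{equation}
Choose any $y_k\in S_x\cap F_k$ whenever this set is non-empty. The balls $P(x,y_k)$ are concentric, and each has $u$-measure comparable to $2^{i+b'}$. By \eqref{eq:muP} and Lemma~\ref{lem:packing}, $\sum_k\varepsilon(P(x,y_k))\lesssim1$. Since the points $y_k$ are arbitrary, $M_1\lesssim\ang c$.

\textit{Step 2: $y$ is fixed.} By monotone convergence we may suppose that $S^y$ is bounded. Lemma~\ref{lem:cover} covers $S^y\cap G_i$ by boundedly many balls $P_0$ with $u(P_0)<2^{i+b+1}$. Hence
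\begin{equation}\label{eq:column}
u(S^y\cap G_i)\lesssim2^i\ang b .
\end{equation}
Next apply Lemma~\ref{lem:cover} to $W=S^y$. For $x\in W\cap E_0$, the balls $P(x,y)$ lie in the single ball $P_0(x_0,y)$, and
\[
\sigma(P_0(x_0,y))<2^{k+c+1}\le2\sigma(P(x,y)).
\]
So \eqref{eq:muP} and Lemma~\ref{lem:packing} give $\sum_i\delta(P(x_i,y))\lesssim1$ for any choice of points $x_i\in W\cap E_0\cap G_i$. By \eqref{eq:column}, the contribution of $E_0$ to $M_2$ is $\lesssim\ang b$.

For $j\ge1$, let $U=u(W\cap E_j)$. Every $x\in W\cap E_j$ satisfies $U\le u(P_0(x,y))<2^{i(x)+b+1}$. Since $\delta\le1$, the contribution of $E_j$ is at most
\[
\sum_{i\colon2^{i+b+1}>U}\min\{1,2^{-i}U\}\lesssim(1+|b|)\ang b .
\]
Altogether, $M_2\lesssim(1+|b|)\ang b$.

\textit{Step 3: summation.} By \eqref{eq:M3}, \eqref{eq:row} and \eqref{eq:column}, we have $M_3\lesssim(\ang b\ang c)^{1/2}$. Consequently
\[
\Lambda(S)\lesssim a\,2^{-d}2^{hs}\,(1+|b|)\,2^{-b_+/q-c_+/p'-\gamma(b_-+c_-)/2}.
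\]
We sum first over $b',c',h$ and then over $b,c\in\Z$. This gives
\[
\Lambda(X\times X)\lesssim a^{1+s}\sum_{d\ge0}(1+d)^22^{-d(1-s/N)}\lesssim a^{1+s},
\]
because $N>s$.
\end{proof}

\section{Cubes without dilation}\label{sec:cubes}

In this section $X=\R^n$, $\rho(x,y)=|x-y|_\infty$ and $\kappa=\tau=1$, so that $a\ge1$. The point $y$ now lies on the boundary of the cube in the kernel, and Lemma~\ref{lem:cover} is not available. We replace it by auxiliary cubes that are nested when $y$ is fixed and form a controlled number of chains when $x$ is fixed. Their construction uses a dyadic subdivision adapted to $g$, an idea borrowed from Christ and Kiselev \cite{CK}.

We write $y\le x$ if $y_j\le x_j$ for all $j$, and $|m|=m_1+\dots+m_n$.

\begin{lemma}[Inner cubes]\label{lem:inner}
Let $r(x,k)\in[0,\infty)$ be measurable in $x\in\{g>0\}$ and non-decreasing in $k\in\Z$. Up to a null set, the pairs with
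\[
y\le x,\qquad0<\rho(x,y)\le r(x,k(y))
\]
can be partitioned into sets $\Omega_{m,t}$, where $m\in\{1,2,\dots\}^n$ and $t$ takes at most $C(n)$ values. To each pair one can assign, measurably, a cube $P(x,y)$ with
\[
x,y\in P(x,y)\subseteq Q(x,r(x,k(y))),
\]
so that the following holds within each $\Omega_{m,t}$.
\begin{enumerate}
\item[(a)] For fixed $y$, the cubes $P(x,y)$ form a chain, and $\int_{\Omega_{m,t}^y}g^{q'}du\le2^{1-|m|/n}$.
\item[(b)] For fixed $x$, the cube $P(x,y)$ depends only on $k(y)$, and these cubes form at most $2^{|m|}$ chains.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cubes} assuming Lemma~\ref{lem:inner}]
The diagonal contributes to \eqref{eq:goal} the sum over the atoms
\[
\sum_xf(x)\sigma(\{x\})^{1/p}\,g(x)u(\{x\})^{1/q'},
\]
which is at most $1$ because $q'\le p'$. By reflecting the coordinates, it suffices to treat the pairs with $y\le x$ and $y\ne x$.

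\textit{Step 1: the partition.} Fix $b,c\in\Z$, and consider the pairs for which
\begin{equation}\label{eq:bc}
\lg u(Q(x,\rho(x,y)))=i+b,\qquad\lg\sigma(Q(x,\rho(x,y)))=k+c .
\end{equation}
They satisfy $K\le a2^{-(i+b)/q-(k+c)/p'}$. Given $N\ge1$, let $r(x,k)$ be the largest $r\in2^{-N}\Z\cap(0,N]$ with
\begin{equation}\label{eq:admissible}
u(Q(x,r))<2^{i(x)+b+1},\qquad\sigma(Q(x,r))<2^{k+c+1},
\end{equation}
and put $r(x,k)=0$ if there is none. This function is non-decreasing in $k$ and in $N$. The measure of a closed cube is right-continuous in its radius. Hence each pair in \eqref{eq:bc} satisfies $\rho(x,y)\le r(x,k(y))$ once $N$ is large. By monotone convergence we may impose this inequality, provided that our bounds do not depend on $N$.

Apply Lemma~\ref{lem:inner}. By (b), the pairs with $\mu(P)=0$ form a null set. Let $S$ consist of the remaining pairs with given values of $m$, $t$ and
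\[
b'=\lg u(P)-i,\qquad c'=\lg\sigma(P)-k,\qquad h=\lg a(P).
\]
Then $b'\le b$ and $c'\le c$ by \eqref{eq:admissible}. Also $1\le2^h\le a$, and \eqref{eq:muP} holds on $S$. Since $x,y\in P$, properties (a) and (b) imply
\begin{equation}\label{eq:sections}
\sigma(S_x\cap F_k)\lesssim2^k\ang{c'},\qquad u(S^y\cap G_i)\lesssim2^i\ang{b'}.
\end{equation}
Together with \eqref{eq:M3} and the integral bound in (a), this shows that
\[
M_3\lesssim\big(\ang{b'}\ang{c'}2^{-|m|/n}\big)^{1/3}.
\]

\textit{Step 2: $y$ is fixed.} We take $\delta=\delta(P)$ in the Main lemma. The cubes $P(x,y)$, $x\in S^y$, form a chain, and each has $\sigma$-measure comparable to $2^{k+c'}$. By Lemma~\ref{lem:packing}, $\sum_i\delta(P(x_i,y))\lesssim1$ for any points $x_i\in S^y\cap G_i$. Thus $M_2\lesssim\ang{b'}$ by \eqref{eq:sections}.

\textit{Step 3: $x$ is fixed.} Let $J$ be the set of $k$ with $S_x\cap F_k\ne\emptyset$, and let $P_k$, $k\in J$, be the corresponding cubes. Each has $u$-measure comparable to $2^{i+b'}$. Their union has $u$-measure $\lesssim2^{i+b}$ by \eqref{eq:admissible}, and $\lesssim2^{|m|}2^{i+b'}$ by (b). Lemma~\ref{lem:packing} gives
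\begin{equation}\label{eq:Xi}
\sum_{k\in J}\varepsilon(P_k)\lesssim\Xi:=\min\{2^{b-b'},2^{|m|}\}.
\end{equation}

We also claim that
\begin{equation}\label{eq:count}
\#J\lesssim a^q .
\end{equation}
Indeed, pick $y_k\in S_x\cap F_k$ and consider the concentric cubes $Q_k=Q(x,\rho(x,y_k))$. By \eqref{eq:bc}, Lemma~\ref{lem:packing} applies to those with a given value $h'$ of $\lg a(Q_k)$, and it shows that their numbers $\varepsilon(Q_k)$ have a bounded sum. Each of these numbers is $\gtrsim2^{-h'q}$, by \eqref{eq:epsdelta} and $\delta(Q_k)\le1$. So there are $\lesssim2^{h'q}$ such indices. Summing over $1\le2^{h'}\le a$ proves \eqref{eq:count}.

In the Main lemma we now take
\[
\varepsilon=\max\{\varepsilon(P)/\Xi,\ a^{-q}\}.
\]
Then $M_1\lesssim\ang{c'}$ by \eqref{eq:sections}, \eqref{eq:Xi} and \eqref{eq:count}.

\textit{Step 4: the constant $L$.} We show that one can take
\[
L\approx a^s\,\Xi^{1/q}(2^h/a)^{p'/q}.
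\]
Note that $\Xi\ge1$. If $p'\ge q$, then $s=p'/q$, and \eqref{eq:epsdelta} gives
\[
\varepsilon^{1/p'}\delta^{1/q}\gtrsim\Xi^{-1/p'}2^{-hs}\ge\Xi^{-1/q}2^{-hp'/q}.
\]
If $p'<q$, then $s=q/p'$. Using $\varepsilon\ge a^{-q}$ and $\varepsilon^{1/q}\delta^{1/p'}\gtrsim\Xi^{-1/q}2^{-h}$, we get
\[
\varepsilon^{1/p'}\delta^{1/q}=\varepsilon^{1/p'-p'/q^2}\big(\varepsilon^{1/q}\delta^{1/p'}\big)^{p'/q}\gtrsim a^{-s+p'/q}\,\Xi^{-1/q}2^{-hp'/q}.
\]

\textit{Step 5: summation.} Put $\beta=\gamma/(3n)$ and use $\Xi\le2^{(1-\beta)(b-b')+\beta|m|}$. The Main lemma, with $A=a2^{-b/q-c/p'}$, yields
\[
\Lambda(S)\lesssim a^{1+s}\Big(\frac{2^h}a\Big)^{p'/q}\,2^{-\beta(b-b')/q-(c-c')/p'}\,2^{-\beta|m|/q'}\,2^{-b'_+/q-c'_+/p'-\gamma(b'_-+c'_-)/3}.
\]
This bound is independent of $N$. Its sum over $2^h\le a$, $b-b'\ge0$, $c-c'\ge0$, and all $b',c',m,t$ is $\lesssim a^{1+s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
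\textit{Step 1: a common vertex.} Let $\nu$ be the probability measure proportional to $g^{q'}du$, so that $g^{q'}du\le d\nu$. For $1\le j\le n$, $k\in\Z$ and $0<\alpha<1$, put
\[
\phi_{j,k}(x)=x_j-r(x,k),\qquad\psi_{j,k}(\alpha)=\min\{\zeta\in\R\colon\nu(\{\phi_{j,k}\le\zeta\})\ge\alpha\}.
\]
The quantile $\psi_{j,k}(\alpha)$ is non-decreasing in $\alpha$ and non-increasing in $k$. For integers $M\ge0$, let
\[
\Gamma_{j,k}^M=\{\psi_{j,k}(l2^{-M})\colon l\in\Z,\ 0<l<2^M\}.
\]
If an interval $I$ misses $\Gamma^M_{j,k}$, then $\nu(\{\phi_{j,k}\in I\})\le2^{-M}$.

Given a pair $(x,y)$ with $k=k(y)$, consider the non-empty interval $I_j=[\phi_{j,k}(x),y_j]$. Let $m_j\ge1$ be the least $M$ for which $I_j$ meets $\Gamma^M_{j,k}$. For fixed $y$, the intervals $I_j$ with $m_j>M$ share their right endpoint, so their union is an interval missing $\Gamma^M_{j,k}$. The corresponding points $x$ therefore have $\nu$-measure at most $2^{-M}$. Hence $m$ is finite for almost every pair. Taking $M=m_j-1$ for the largest $m_j$ gives the integral bound in (a).

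The interval $I_j$ contains exactly one point $v_j$ of $\Gamma^{m_j}_{j,k}$. Otherwise it would contain quantiles with two consecutive indices $l$, and the one with even index belongs to $\Gamma^{m_j-1}_{j,k}$. Thus $v_j$ is both the last point of $\Gamma^{m_j}_{j,k}$ not exceeding $y_j$ and the first one not below $\phi_{j,k}(x)$. So, for given $m$, the point $v=(v_1,\dots,v_n)$ is determined by $y$, and it is also determined by $(x,k)$. With $r=r(x,k)$, it satisfies
\[
x_j-r\le v_j\le y_j\le x_j .
\]

\textit{Step 2: the cube.} Let $\ell$ be the integer power of $2$ with $4n\le r/\ell<8n$, and put
\[
R=\lfloor r/\ell\rfloor,\qquad z_j=\lfloor(x_j-v_j)/\ell\rfloor\in\{0,\dots,R\}.
\]
The type $t$ records $R$, the numbers $z_j$ and the parity of $\log_2\ell$. Define
\[
\xi_j=v_j-(R-1-z_j)_+\,\ell,\qquad e_j=x_j-\xi_j-(R-1)\ell .
\]
Considering the cases $z_j<R$ and $z_j=R$, we see that $0\le e_j<2\ell$ and $\xi_j\ge x_j-r$. Let $P$ be the cube with lowest vertex $\xi$ and side length $\frac32R\ell+e_1+\dots+e_n$. Its upper face in direction $j$ is at height
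\begin{equation}\label{eq:face}
x_j+\Big(\frac R2+1\Big)\ell+\sum_{j'\ne j}e_{j'}.
\end{equation}
Since $R\ge4n$, this lies between $x_j+R\ell/2$ and $x_j+R\ell$. Hence
\begin{equation}\label{eq:sandwich}
Q(x,R\ell/2)\subseteq P\subseteq Q(x,r),
\end{equation}
and $y\in P$ because $\xi\le y\le x$.

\textit{Step 3: the chains.} Consider two pairs in the same $\Omega_{m,t}$, and mark the data of the second by primes. If $\ell'>\ell$, then $\ell'\ge4\ell$ by the parity condition.

Suppose first that $y'=y$, so that $v'=v$. If $\ell'=\ell$, then $\xi'=\xi$, and the two cubes are nested. If $\ell'\ge4\ell$, then $\xi'\le\xi$. The upper faces of $P$ are at most $v_j+(z_j+1+R)\ell$, while those of $P'$ are at least $v_j+(z_j+R/2)\ell'$. So $P\subseteq P'$, and (a) follows.

Suppose next that $x'=x$. The whole construction is determined by $(x,k,m)$. Write $v_j=\psi_{j,k}(l_j2^{-m_j})$. There are at most $2^{|m|}$ vectors $(l_1,\dots,l_n)$, so it suffices to show that $P\subseteq P'$ if these vectors agree and $k<k'$. In that case $v'\le v$ and $\ell'\ge\ell$. If $\ell'=\ell$, then $\xi'\le\xi$ and $e_j'\ge e_j$, and \eqref{eq:face} gives the inclusion. If $\ell'\ge4\ell$, then $r<(R+1)\ell\le R\ell'/2$, and \eqref{eq:sandwich} gives it. This proves (b).
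\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The measures are atomic. At each atom $z$ we prescribe the pair of positive numbers $(u(\{z\}),\sigma(\{z\}))$, which we call its \emph{masses}. They determine the measure and the weight through $\mu(\{z\})=H(\{z\})^{1/\theta}$ and $w(z)^q=u(\{z\})/\mu(\{z\})$. Observe that
\begin{equation}\label{eq:dominant}
a(B)\le H(B)/H(\{z\})\quad\text{for every atom }z\in B .
\end{equation}
Some atoms of a finite configuration will be \emph{guards}. At a guard we put $w=1$ and give $\mu$ a mass larger than the total $(u+\sigma)$-measure of the atoms that are not guards. A set $B$ containing a guard then has $u(B),\sigma(B)\le2\mu(B)$, so that $a(B)\le2$. Thus the $A_{p,q}$ condition only needs to be checked on balls without guards.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix $J\ge1$ and put $r_j=2J+2j$ for $1\le j\le J$. The space $X_J$ consists of a set $Y$ of $2^J$ points, points $x_j,z_j$, and guards $o,o_j$. It carries the path metric of the graph with the following edges, where $y\in Y$ and $1\le j\le J$:
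\[
\begin{array}{c|cccc}
\text{edge}&x_jy&x_jz_j&x_jo_j&oy\\ \hline
\text{length}&r_j&2J&2r_j+1&4J+1
\end{array}
\]
The masses are $(2^{-J},1)$ at each $y\in Y$, $(2^j,2^j)$ at $x_j$, and $(2^j,2^J)$ at $z_j$. Since $\rho(x_i,x_j)=r_i+r_j$ for $i\ne j$, we have
\[
B_j:=B(x_j,2r_j)=Y\cup\{x_1,\dots,x_j,z_j\},\qquad u(B_j)\le4\cdot2^j,\qquad\sigma(B_j)\le4\cdot2^J .
\]

A ball without guards centred at $y\in Y$ has radius less than $4J+1$. It is therefore $\{y\}$ or $\{y,x_1,\dots,x_j\}$ for some $j$, and in the latter case we use \eqref{eq:dominant} with $z=x_j$. A ball without guards centred at $x_j$ or $z_j$ misses $o_j$. As all distances are integers, it lies in $B_j$. Either it is $\{x_j\}$, or it contains $z_j$ and we use \eqref{eq:dominant} with $z=z_j$. In all cases $a(B)\le4$.

On the other hand, for $\kappa=2$ and $y\in Y$,
\[
K(x_j,y)=\mu(B_j)^{-\theta}\ge1/H(B_j)\gtrsim2^{-j/q-J/p'}.
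\]
Testing on $\chi_Yw^{-p'}$ gives
\[
\|T_{\gamma,2}\|\gtrsim\sigma(Y)^{1/p'}\Big(\sum_{j=1}^J2^{-j-Jq/p'}u(\{x_j\})\Big)^{1/q}=J^{1/q}.
\]

Finally, let $X$ be the disjoint union of the spaces $X_J$, with distance $30\max\{J,J'\}$ between points of different pieces $X_J$ and $X_{J'}$. The diameter of $X_J$ is less than $30J$. So this is a metric, and every ball is either a ball of one piece or a finite union of whole pieces. Hence $a(B)\le4$ for all balls, while $T_{\gamma,2}$ is unbounded.
\end{proof}

The Euclidean example places its atoms at widely separated distances from the origin. Their directions are supplied by the following structure.

\begin{definition}[Schemes]
A \emph{scheme} is a finite sequence $\omega_1,\dots,\omega_N$ of non-zero vectors of $\R^n$ whose indices are divided into \emph{centres} and \emph{markers}. The markers form a rooted tree with root $1$, in which each child has a larger index than its parent. A marker is \emph{active} if it has children. For an active marker $t$, we require $\omega_t$ to be a convex combination of the vectors of its children, and we denote its largest child by $\lambda(t)$. Note that $\lambda$ is injective.
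\end{definition}

\begin{lemma}\label{lem:scheme}
For all $n,D\ge1$ there is a scheme in $\R^n$ with $D^n$ centres and $\lambda(1)=3$ that has the following properties.
\begin{enumerate}
\item[(S1)] $\omega_1\cdot\omega_j>0$ for every centre $j$.
\item[(S2)] If $j$ is a centre, $t<j$ is a marker and $\omega_t\cdot\omega_j\ge0$, then $t$ is active and $\lambda(t)\le j+1$.
\item[(S3)] Let $\mathcal M$ be a set of active markers and let $T\ge\max\mathcal M$. If every $t\in\mathcal M$ with $\lambda(t)<T$ has a child in $\mathcal M$, then $\#\mathcal M\le nD$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) assuming Lemma~\ref{lem:scheme}]
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. For markers $t$ and centres $j$ put
\[
C_t=\{L^t(\omega_t\pm2^t\eta\,\mathbf e_l)\colon1\le l\le n\},\qquad C_j=\{x_j\},\quad x_j=L^j\omega_j .
\]
We fix $\eta>0$ so small that the perturbed vectors $\omega_t\pm2^t\eta\,\mathbf e_l$ are non-zero and the perturbation preserves the sign of every non-zero product $\omega_t\cdot\omega_j$. We then take $L$ sufficiently large. In particular, the sets $C_t$ are disjoint.

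The guards are the origin and the points of $C_t$ for the inactive markers $t$. The masses are $(2^{\lambda(1)},D)$ at each point of $C_1$, $(2^{\lambda(t)},1)$ at each point of $C_t$ for the other active markers, and $(2^j,2^{j-N})$ at $x_j$.

\textit{Step 1: the weight constant.} Let $B$ be a ball of positive measure without guards, and let $v$ be its centre. As $0\notin B$,
\begin{equation}\label{eq:ball}
B=\{z\colon2v\cdot z\ge|z|^2+\zeta\}\quad\text{for some }\zeta>0 .
\end{equation}
Let $T$ be the largest index with $B\cap C_T\ne\emptyset$, and let $\mathcal M$ be the set of markers $t$ with $B\cap C_t\ne\emptyset$. If $\mathcal M$ is empty, then $a(B)\le2$ by \eqref{eq:dominant} with $z=x_T$. Otherwise we verify the hypothesis of (S3). In doing so, $C$ denotes constants that may depend on the scheme and on $\eta$, but not on $L$ or $B$.

Let $t\in\mathcal M$ with $\lambda(t)<T$. Applying \eqref{eq:ball} to points of $C_t$ and $C_T$, we find
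\[
v\cdot\omega_t+2^t\eta|v|_\infty>0,\qquad\zeta\le CL^t|v|,\qquad L^T\le C|v| .
\]
By convexity, some child $t'$ of $t$ has $v\cdot\omega_{t'}\ge v\cdot\omega_t$. Hence some $z\in C_{t'}$ satisfies
\[
v\cdot z\ge L^{t'}(2^{t'}-2^t)\eta|v|_\infty\ge C^{-1}L^{t'}|v| .
\]
Since $t<t'<T$, we also have $|z|^2+\zeta\le CL^{t'-1}|v|$. For large $L$ it follows that $z\in B$, that is, $t'\in\mathcal M$.

By (S3), $\#\mathcal M\le nD$, and so $\sigma(B)\lesssim D$. The largest element of $\mathcal M$ has no child in $\mathcal M$. Therefore $\lambda^*:=\max_{t\in\mathcal M}\lambda(t)\ge T$, and the injectivity of $\lambda$ gives $u(B)\lesssim2^{\lambda^*}$. Moreover, $B$ contains an atom $z$ with $H(\{z\})\ge2^{\lambda^*/q}$. By \eqref{eq:dominant}, $a(B)\lesssim D^{1/p'}$. Thus $[w]_{A_{p,q}}\lesssim D^{q/p'}$.

\textit{Step 2: the operator norm.} Fix $y\in C_1$, and let $B_j=B(x_j,|x_j-y|)$ for a centre $j$. By (S1), $2x_j\cdot y>|y|^2$ for large $L$, so $0\notin B_j$. By \eqref{eq:ball}, every $z\in B_j$ has $x_j\cdot z>0$ and $|z|\le2|x_j|$. Thus $B_j$ meets no $C_t$ with $t>j$. By (S2) and the choice of $\eta$, each marker $t$ with $B_j\cap C_t\ne\emptyset$ is active and has $\lambda(t)\le j+1$. Adding the measures of the atoms, we obtain
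\[
\mu(B_j)\lesssim2^{j/(q\theta)}+D^{1/(p'\theta)}.
\]
So $K(x_j,y)\gtrsim2^{-j/q}$ for all but $O(\log D)$ of the $D^n$ centres. Testing on $\chi_{\{y\}}w^{-p'}$ gives, for large $D$,
\[
\|T_{\gamma,1}\|\ge\sigma(\{y\})^{1/p'}\Big(\sum_jK(x_j,y)^q\,2^j\Big)^{1/q}\gtrsim D^{1/p'+n/q}.
\]
Comparing the two steps as $D\to\infty$ gives $\beta\ge(1+np'/q)/q$. This is larger than $(1+s)/q$ exactly when $n>\max\{1,(q/p')^2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
For $n=1$, take $2D+1$ vectors equal to $1$. The even indices are the centres, and the only child of a marker $t<2D+1$ is $t+2$. All the properties are immediate.

Suppose that $\mathcal S=(\omega_t)$ is a scheme in $\R^n$ as in the lemma, and let $\alpha>0$ be small. For $1\le k\le D$, form a copy $\mathcal S_k$ of $\mathcal S$ in $\R^{n+1}$, with the same tree, by the replacements
\[
\omega_t\mapsto(\omega_t,-\alpha^{2k})\quad\text{for markers},\qquad
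\omega_j\mapsto(\omega_j,\alpha^{1-2k})\quad\text{for centres}.
\]
Add new markers $R_k=(-\omega_1,2\alpha^{2k})$ for $0\le k\le D$, and list everything in the order
\[
R_0,\ R_1,\ \mathcal S_1,\ R_2,\ \mathcal S_2,\ \dots,\ R_D,\ \mathcal S_D .
\]
The children of $R_{k-1}$ are $R_k$ and the root of $\mathcal S_k$. The marker $R_D$ has none. There are $D^{n+1}$ centres, and $\lambda(1)=3$.

Convex combinations within $\mathcal S_k$ are preserved, and
\[
R_{k-1}=(2\alpha^{-2}-1)R_k+(2\alpha^{-2}-2)(\omega_1,-\alpha^{2k}).
\]
Both coefficients are positive. We make this combination convex by multiplying the vectors of all proper descendants of $R_{k-1}$ by the sum of the coefficients, successively for $k=1,\dots,D$. This preserves the other relations and the signs of all inner products, so we may check (S1)--(S3) before rescaling.

Consider a centre $(\omega_j,\alpha^{1-2k})$ of $\mathcal S_k$. Its inner product with $R_l$ is $-\omega_1\cdot\omega_j+2\alpha^{2(l-k)+1}$. For small $\alpha$ this is positive if $l<k$ and negative if $l=k$. This proves (S1). It also proves (S2) for the markers $R_l$, because for $l<k$ both children of $R_l$ precede our centre. The inner product with a marker of $\mathcal S_l$ is $\omega_t\cdot\omega_j-\alpha^{2(l-k)+1}$. This is negative if $l<k$. If $l=k$, it is non-negative only when $\omega_t\cdot\omega_j\ge0$, and then (S2) for $\mathcal S$ applies.

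Finally, let $\mathcal M$ and $T$ be as in (S3). Suppose that $\mathcal M$ meets $\mathcal S_k$ and a later copy. Then $T$ exceeds every index of $\mathcal S_k$, so the largest element of $\mathcal M$ in $\mathcal S_k$ has a child in $\mathcal M$. That child is a larger index of $\mathcal S_k$, a contradiction. Hence $\mathcal M$ meets at most one copy, where it has at most $nD$ elements by induction. It contains at most $D$ of the markers $R_l$, and so $\#\mathcal M\le(n+1)D$.
\end{proof}

\end{document}
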